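# Equilibrated flux a posteriori estimates for reaction–diffusion problems, robust in the singular perturbation and in the polynomial degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study conforming finite elements of degree $p$ for singularly perturbed reaction–diffusion problems on simplicial meshes in any dimension. Smears and Vohralík constructed a guaranteed equilibrated flux estimator whose efficiency constant is independent of the problem parameters and of the mesh size, but depends on $p$. We remove this last dependence. The local problems use the same degree-$p$ spaces and no submesh. The essential change is that the weight acts only on the part of the flux residual orthogonal to polynomials of degree $p-1$. We also show that a weight acting on the whole flux residual loses at least a factor $\sqrt p$. For pure diffusion, the result extends the $p$-robustness of flux equilibration from dimensions two and three to all dimensions.

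## 1 Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz polytope, and let $\varepsilon>0$, $\kappa\ge0$ and $f\in L^2(\Omega)$. We consider
$$-\varepsilon^2\Delta u+\kappa^2u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1.1}$$
Set $\mathcal B(u,v)=\varepsilon^2(\nabla u,\nabla v)+\kappa^2(u,v)$ and $|||v|||^2=\mathcal B(v,v)$. Subscripts on norms and inner products indicate the domain of integration. For a simplicial mesh $\mathcal T$ and $p\ge1$, the Galerkin solution $u_h\in V_h=\mathbb P_p(\mathcal T)\cap H^1_0(\Omega)$ satisfies $\mathcal B(u_h,v_h)=(f,v_h)$ for all $v_h\in V_h$. We seek a computable upper bound on $|||u-u_h|||$ that has no unknown constant and is locally efficient uniformly in $\varepsilon$, $\kappa$, the mesh size and $p$.

Robustness in $\varepsilon$ and $\kappa$ goes back to Verfürth [17] for residual estimators, and to Ainsworth and Babuška [1] for equilibrated residuals. Fully computable bounds at lowest order are given in [2, 3, 6]. Smears and Vohralík [16] treated every degree, using fluxes on the original mesh and a weight that multiplies the flux residual. Their efficiency constant depends on $p$. In one dimension, Melenk and Wihler [14] obtained a $p$-explicit residual estimator, whose efficiency bound loses a factor $p$.

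Robustness in $p$ has been developed separately, for $\kappa=0$. It was proved by Braess, Pillwein and Schöberl [4] for $d=2$ and by Ern and Vohralík [13] for $d=3$. These proofs use polynomial extension operators such as those of [9], and traverse the patch element by element. We know of no earlier result that combines the two kinds of robustness, and of none that gives $p$-robustness for $d\ge4$.

We compute a Raviart–Thomas–Nédélec flux $\sigma_h$ and a potential $\phi_h$, both of degree $p$, from problems on vertex patches. Let $\xi_h=\varepsilon\nabla u_h+\varepsilon^{-1}\sigma_h$, and let $\Pi_k$ be the elementwise $L^2$-projection of degree $k$. The local estimator is
$$\eta_K=\min\big\{\|\xi_h\|_K,\ \|\Pi_{p-1}\xi_h\|_K+w_K\|\xi_h-\Pi_{p-1}\xi_h\|_K\big\}+\|\kappa(u_h-\phi_h)\|_K, \tag{1.2}$$
with an explicit weight $w_K$ of order $\min\{1,\sqrt{p\varepsilon/(\kappa h_K)}\}$. Theorems 3.1 and 4.4 state that
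$$|||u-u_h|||^2\le\sum_{K}(\eta_K+\mathrm{osc}_K)^2,\qquad \eta_K^2\le C\sum_{K'\cap K\ne\emptyset}\big(|||u-u_h|||_{K'}^2+\mathrm{osc}_{K'}^2\big). \tag{1.3}$$
Here $\mathrm{osc}_K$ is a data oscillation term, and **$C$ depends only on $d$ and on the shape regularity of $\mathcal T$**. Proposition 5.1 shows that this cannot be achieved by retuning the weights of [16].

The form of the local problems and of the upper bound comes from [16]. The elementwise use of Green's formula in the upper bound comes from [6]. The efficiency proof is different. We dualize the patch problem, split the test function into bands of polynomial degrees, and mollify each band at its own length scale. A commutator estimate shows that mollification nearly preserves the bands, and a Cotlar–Stein type summation concludes. No polynomial trace extension is needed.

We treat constant coefficients, a uniform degree and isotropic meshes. We do not compute the constant $C$.

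## 2 Construction of the equilibrated flux

### 2.1 Notation

The mesh is matching. An element $K$ has diameter $h_K$, inradius $\rho_K$, incenter $x_K$ and outward unit normal $\nu$. Faces have dimension $d-1$, and $[\![\tau\cdot\nu]\!]$ is the sum of the two outward normal traces on a face.

A vertex $a$ has hat function $\psi_a$, patch $\mathcal T_a$, and open patch domain $\omega_a$ of diameter $h_a$. The faces shared by two elements of $\mathcal T_a$ form the set $\mathcal F_a$. Shape regularity is measured by $\vartheta=\max_a\max_{K\in\mathcal T_a}h_a/\rho_K$. For $d\ge2$, this is bounded in terms of the usual parameter. **Constants hidden in $\lesssim$ and $\simeq$ depend only on $d$ and $\vartheta$.**

On an element or face $S$, $\Pi_k$ is the $L^2(S)$-projection onto $\mathbb P_k(S)$, with $\Pi_k=0$ for $k<0$. We write $g^{[k]}=(\Pi_k-\Pi_{k-1})g$, and $\mathbb H_k(S)$ for the range of $\Pi_k-\Pi_{k-1}$. Projections and derivatives act piecewise.

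A field $\tau\in\mathbf{RTN}_k(K)=\mathbb P_k(K)^d+x\,\mathbb P_k(K)$ has divergence and normal traces of degree at most $k$. Its normal traces and $\Pi_{k-1}\tau$ can be prescribed freely. Spaces written on $\mathcal T$ or $\mathcal T_a$ are broken. Finally, we set
$$\delta=\varepsilon/\kappa\in(0,\infty],\qquad f_h=\Pi_pf.$$

### 2.2 Trace and inverse inequalities

The facts in this subsection are essentially known. See [18, 11] for the discrete trace bounds and [7, 15] for the trace of the projection. The argument for (2.1) appears for triangles in [10].

**Lemma 2.1** (Trace and inverse inequalities). *Let $S$ be a simplex of dimension $m\ge1$, with diameter $h$, inradius $\rho$, and height $H_F$ over the facet $F$. For $k\ge0$,*
$$H_F\|y\|_F^2=(2k+m)\|y\|_S^2\qquad\forall y\in\mathbb H_k(S), \tag{2.1}$$
$$\rho\|g-\Pi_kg\|_{\partial S}^2\le(2+m/\pi)\,h\,\|g-\Pi_kg\|_S\|\nabla g\|_S\qquad\forall g\in H^1(S). \tag{2.2}$$
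*For $g\in\mathbb P_n(S)$, $-1\le k\le n$ and $\Lambda=(n-k)(n+k+m+1)/\rho$,*
$$\|g-\Pi_kg\|_{\partial S}\le\Lambda^{1/2}\|g-\Pi_kg\|_S,\qquad\|\nabla g-\Pi_{k-1}\nabla g\|_S\le\Lambda\|g-\Pi_kg\|_S. \tag{2.3}$$

*Proof.* For $e\in H^1(S)$ and any point $b$, the divergence theorem gives
$$\int_{\partial S}(x-b)\cdot\nu\,e^2=m\|e\|_S^2+2\big(e,(x-b)\cdot\nabla e\big)_S. \tag{2.4}$$
For (2.1), let $b$ be the vertex opposite $F$, and use $(x-b)\cdot\nabla y-ky\in\mathbb P_{k-1}$.

For (2.2), let $b$ be the incenter and $e=g-\Pi_kg$. Then $e$ is orthogonal to $(x-b)\cdot\nabla\Pi_kg$, and $\|e\|_S\le(h/\pi)\|\nabla g\|_S$.

Since $\sum_F1/H_F=1/\rho$, the first bound in (2.3) follows from (2.1) and the Cauchy–Schwarz inequality. For $y=(\nabla g)^{[l]}$ with $\max\{k,0\}\le l<n$, orthogonality gives
$$\|y\|_S^2=(g-\Pi_lg,y\cdot\nu)_{\partial S}\le\Lambda^{1/2}\|g-\Pi_kg\|_S\big((2l+m)/\rho\big)^{1/2}\|y\|_S .$$
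Dividing by $\|y\|_S$, squaring and summing over $l$ gives the second bound. ∎

We also need the Legendre operator of a simplex; see [5]. Define the continuous, piecewise quadratic matrix field
$$A(x)=\sum_b\psi_b(x)(b-x)\otimes(b-x)=\sum_b\psi_b(x)\,b\otimes b-x\otimes x,$$
where $b$ runs over the mesh vertices. On an element or face $S$ of dimension $m$, only the vertices of $S$ contribute. We have $A\nabla\psi_b=\psi_b\,(b-x)$, so $A\nu=0$ on $\partial S$. Being a covariance matrix, $A$ satisfies $0\le A\le h_S^2/4$.

The tangential operator $\mathcal L_S=-\nabla\cdot(A\nabla\,\cdot)$ is therefore symmetric on $C^\infty(\overline S)$. Its action on leading terms shows that it equals $k(k+m)$ on $\mathbb H_k(S)$. Bessel's inequality for the form $(A\nabla\cdot,\nabla\cdot)_K$ then gives
$$\|g-\Pi_pg\|_K\le\frac{h_K}{2(p+1)}\|\nabla g\|_K\qquad\forall g\in H^1(K). \tag{2.5}$$

### 2.3 Equilibrated flux and potential

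Define the weight and the data oscillation by
$$w_K=\min\Big\{1,\ \frac{h_K}{\rho_K}\sqrt{\Big(2+\frac d\pi\Big)\frac{(2p+d+1)\,\varepsilon}{\kappa h_K}}\Big\},\qquad \mathrm{osc}_K=\min\Big\{\frac{h_K}{2(p+1)\varepsilon},\frac1\kappa\Big\}\|f-f_h\|_K .$$
For $\tau\in\mathbf{RTN}_p(\mathcal T_a)$, set
$$\|\tau\|_w^2=\sum_{K\in\mathcal T_a}\big(\|\Pi_{p-1}\tau\|_K^2+w_K^2\|\tau-\Pi_{p-1}\tau\|_K^2\big).$$
The dual norm $\|\tau\|_{1/w}$ is obtained by replacing $w_K$ with $1/w_K$.

**Definition 2.2** (Flux and potential). For each vertex $a$, let $(\sigma_a,\phi_a)$ minimize
$$J_a(\sigma,\phi)=\|\varepsilon\psi_a\nabla u_h+\varepsilon^{-1}\sigma\|_w^2+\|\kappa(\phi-\Pi_p(\psi_au_h))\|_{\omega_a}^2$$
over $\sigma\in\mathbf{RTN}_p(\mathcal T_a)\cap H(\mathrm{div},\omega_a)$ and $\phi\in\mathbb P_p(\mathcal T_a)$, subject to
$$\nabla\cdot\sigma+\kappa^2\phi=\Pi_p(\psi_af_h)-\varepsilon^2\nabla u_h\cdot\nabla\psi_a,\qquad \sigma\cdot\nu=0\ \text{ on faces not containing }a.$$
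If $\kappa=0$, fix $\phi_a=\Pi_p(\psi_au_h)$. Extend by zero and set $\sigma_h=\sum_a\sigma_a$ and $\phi_h=\sum_a\phi_a$.

The proof of Lemma 4.3 shows that the constraints can be met, so the minimizer exists and is unique. For $\kappa=0$, this is the equilibration of [4, 13] applied to $f_h$. The boundary conditions and $\sum_a\psi_a=1$ give
$$\sigma_h\in H(\mathrm{div},\Omega),\qquad\nabla\cdot\sigma_h+\kappa^2\phi_h=f_h. \tag{2.6}$$

## 3 A guaranteed a posteriori error estimate

**Theorem 3.1** (Guaranteed upper bound). *With $\eta_K$ given by (1.2),*
$$|||u-u_h|||^2\le\sum_{K\in\mathcal T}(\eta_K+\mathrm{osc}_K)^2 .$$

*Proof.* For $v\in H_0^1(\Omega)$, (2.6) and Green's formula give
$$\mathcal B(u-u_h,v)=(f-f_h,v)+(\kappa(\phi_h-u_h),\kappa v)-(\xi_h,\varepsilon\nabla v).$$
By (2.5), $|(f-f_h,v)_K|\le\mathrm{osc}_K|||v|||_K$.

Let $e=\xi_h-\Pi_{p-1}\xi_h\in\mathbf{RTN}_p(K)$. Since $e\perp\nabla\Pi_pv$ and $\nabla\cdot e\in\mathbb P_p(K)$,
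$$(e,\nabla v)_K=(e\cdot\nu,\,v-\Pi_pv)_{\partial K}.$$
By (2.3), $\|e\|_{\partial K}^2\le2(2p+d+1)\rho_K^{-1}\|e\|_K^2$. Combining this with (2.2) and $\varepsilon^2\|v\|_K\|\nabla v\|_K\le\frac\delta2|||v|||_K^2$ gives the second entry in the minimum defining $w_K$. The Cauchy–Schwarz inequality gives the first. Hence
$$|(e,\varepsilon\nabla v)_K|\le w_K\|e\|_K|||v|||_K .$$
The remaining terms are bounded by the Cauchy–Schwarz inequality, so $\mathcal B(u-u_h,v)\le\sum_K(\eta_K+\mathrm{osc}_K)|||v|||_K$. Take $v=u-u_h$. ∎

## 4 Efficiency and robustness of the estimate

Fix a vertex $a$ and write $\omega=\omega_a$. After a dilation, which replaces $\varepsilon$ by $\varepsilon/h_a$ and leaves $w_K$ unchanged, we may assume $h_a=1$. In this section and in Appendix A, unsubscripted norms are taken over $\omega$, and $\|z\|_\partial^2=\sum_{K\in\mathcal T_a}\|z\|_{\partial K}^2$.

### 4.1 Hybrid test functions

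As in hybridized mixed methods, we test with pairs. A *pair of degree $k$* is $U=(v,\mu)$, where $v\in\mathbb P_k(\mathcal T_a)$ and $\mu$ is a single-valued polynomial of degree at most $k$ on each face of $\mathcal T_a$. Let $\Pi_lU=(\Pi_lv,\Pi_l\mu)$. For piecewise $H^1$ fields $\tau$, define
$$\langle DU,\tau\rangle=\sum_{K\in\mathcal T_a}\big[-(v,\nabla\cdot\tau)_K+(\mu,\tau\cdot\nu)_{\partial K}\big].$$
On each $\partial K$, define the mismatch $z_l=z_l(U)=\Pi_l\mu-(\Pi_lv)|_{\partial K}$. Note that $z_l=z_k$ for $l\ge k$.

Fix an integer $n\ge2$. For pairs of degree at most $n$ and $0<t\le1/n$, set
$$N_t(U)^2=\sum_{l=0}^{n-1}(l+1)\|z_l\|_\partial^2+t^{-1}\|z_n\|_\partial^2 .$$

**Lemma 4.1** (Properties of pairs). *Let $U$ have degree $k$ with $1\le k\le n$, and let $G\in\mathbf{RTN}_k(\mathcal T_a)$ represent $DU$ on that space. Then*
$$\sum_{l\le k}(l+1)\|z_l\|_\partial^2\lesssim\|G\|^2,\qquad(k+1)\|z_k\|_\partial^2\lesssim\|G-\Pi_{k-1}G\|^2, \tag{4.1}$$
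$$|\langle DU,\tau\rangle|\lesssim N_t(U)\big(\|\Pi_{k-1}\tau\|+(t\|\tau\|\|\nabla\tau\|)^{1/2}\big)\qquad\forall\tau\in H^1(\mathcal T_a)^d, \tag{4.2}$$
$$|\langle DU,\tau\rangle|\lesssim N_t(U)\|\tau\|\qquad\forall\tau\in\mathbb P_{n+2}(\mathcal T_a)^d, \tag{4.3}$$
$$\sum_l\big(l^2\|v^{[l]}\|^2+l\|\mu^{[l]}\|_\partial^2\big)\lesssim N_t(U)^2. \tag{4.4}$$

*Proof.* If $\tau\in\mathbf{RTN}_l(\mathcal T_a)$, we may replace $U$ by $\Pi_lU$ in $\langle DU,\tau\rangle$. If also $\Pi_{l-1}\tau=0$, integration by parts gives
$$\langle DU,\tau\rangle=\sum_K(z_l,\tau\cdot\nu)_{\partial K}. \tag{4.5}$$

To prove (4.1), take $e\in\mathbf{RTN}_l(K)$ with $\Pi_{l-1}e=0$ and $e\cdot\nu=z_l$. Thus $e=e^{[l]}+e^{[l+1]}$. Choose $y\in\mathbb H_l(K)$ with $e-(x-x_K)y\in\mathbb P_l(K)^d$. Then
$$(l+d)\|y\|_K^2=(\nabla\cdot e,y)_K=(z_l,y)_{\partial K}.$$
By (2.1), $\|e^{[l+1]}\|_K\le\|y\|_K\lesssim(l+1)^{-1/2}\|z_l\|_{\partial K}$.

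On each face $F$, the function $e^{[l]}\cdot\nu_F=z_l-e^{[l+1]}\cdot\nu_F$ therefore has norm $\lesssim\|z_l\|_{\partial K}$. Applying (2.1) to $e^{[l]}\cdot\nu_F\in\mathbb H_l(K)$ for every $F$ gives $(l+1)\|e\|_K^2\lesssim\|z_l\|_{\partial K}^2$. By (4.5), $\|z_l\|_{\partial K}^2=(G,e)_K$ for $l\le k$. Hence
$$(l+1)\|z_l\|_{\partial K}^2\lesssim\|G^{[l]}+G^{[l+1]}\|_K^2,$$
which implies (4.1).

Next, (4.5) and $\nabla v\perp\tau-\Pi_{k-1}\tau$ give
$$\langle DU,\tau\rangle=\sum_K\Big[\sum_{l<k}(z_l,\tau^{[l]}\cdot\nu)_{\partial K}+(z_n,(\tau-\Pi_{k-1}\tau)\cdot\nu)_{\partial K}\Big].$$
Now (4.2) follows from (2.1) and (2.2). For (4.3), apply (4.5) and (2.1) to each $\tau^{[l]}$, and use $n\le1/t$.

Finally, (4.3) with $\tau=A\nabla v$ gives $\sum_K(\mathcal L_Kv,v)_K\lesssim N_t(U)^2$. This bounds the first sum in (4.4). The second follows from $\mu^{[l]}=z_l-z_{l-1}+v^{[l]}$ and (2.1). ∎

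### 4.2 The main stability result

A *residual of degree $n$* is a functional
$$R(U)=(r,v)_\omega+\sum_{F\in\mathcal F_a}(j,\mu)_F,\qquad r\in\mathbb P_n(\mathcal T_a),\quad j|_F\in\mathbb P_n(F).$$
It also acts on $v\in H_0^1(\omega)$, with $\mu$ the trace of $v$. Let $\|R\|_*$ be its dual norm on $(H_0^1(\omega),|||\cdot|||)$.

**Theorem 4.2** (Uniform stability). *Let $t=\min\{\delta,1/n\}$. For every residual $R$ of degree $n$ and every pair $U=(v,\mu)$ of degree $n$ with $\mu=0$ on $\partial\omega$,*
$$|R(U)|\lesssim\|R\|_*\big(\kappa\|v\|+\varepsilon N_t(U)\big).$$

The proof is given in Appendix A.

### 4.3 Local efficiency and robustness

Let $\mathcal R(v)=(f_h,v)-\mathcal B(u_h,v)$. On $\omega$, this is a residual of degree $p$, with
$$r=f_h+\varepsilon^2\Delta u_h-\kappa^2u_h,\qquad j=-\varepsilon^2[\![\nabla u_h\cdot\nu]\!].$$

**Lemma 4.3** (Stability of the patch problems). *There holds $J_a(\sigma_a,\phi_a)\lesssim\|\mathcal R\|_*^2$.*

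*Proof.* *Step 1: duality.* Put $\xi=\varepsilon\psi_a\nabla u_h+\varepsilon^{-1}\sigma$ and $\gamma=\kappa(\phi-\Pi_p(\psi_au_h))$. The constraints in Definition 2.2 become:

- $\varepsilon\nabla\cdot\xi+\kappa\gamma=\Pi_p(\psi_ar)$ in each element;
- $\varepsilon[\![\xi\cdot\nu]\!]=-\psi_aj$ on the faces in $\mathcal F_a$;
- $\xi\cdot\nu=0$ on the faces not containing $a$.

Consider the pairs $U=(v,\mu)$ of degree $p$ for which $\mu$ vanishes on those faces of $\partial\Omega$ that contain $a$. With $G$ as in Lemma 4.1, the constraints say that
$$-\varepsilon(\xi,G)_\omega+\kappa(\gamma,v)_\omega=\mathcal R(\psi_aU)\qquad\text{for all such }U.$$
By the Riesz theorem, they have a solution with $\|\xi\|_w^2+\|\gamma\|^2\lesssim\|\mathcal R\|_*^2$, provided that
$$|\mathcal R(\psi_aU)|\lesssim\|\mathcal R\|_*\big(\kappa\|v\|+\varepsilon\|G\|_{1/w}\big). \tag{4.6}$$

*Step 2: proof of (4.6).* Let $n=p+1$ and $t=\min\{\delta,1/n\}$. Since $w_K^2\simeq nt$, (4.1) gives $N_t(U)\lesssim\|G\|_{1/w}$.

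If $a$ is an interior vertex, then $\mathcal R(\psi_a)=0$ by Galerkin orthogonality. We may then subtract the mean of $v$ over $\omega$ from both $v$ and $\mu$. This changes neither $G$ nor the $z_l$, and does not increase $\|v\|$.

By (4.4), $\|v-\Pi_0v\|\lesssim N_t(U)$. The element means of $v$ differ from the face means of $\mu$ by $z_0$. Faces in $\mathcal F_a$ connect all elements of an interior patch. In a boundary patch, they connect each element to a face where $\mu=0$. In both cases, $\|v\|\lesssim N_t(U)$.

The pair $\psi_aU$ has degree $n$, and its face component vanishes on $\partial\omega$. Moreover, $z_n(\psi_aU)=\psi_az_n(U)$ and
$$\langle D(\psi_aU),\tau\rangle=\langle DU,\psi_a\tau\rangle+(v,\nabla\psi_a\cdot\tau)_\omega .$$
By (4.3), the right side is $\lesssim N_t(U)\|\tau\|$ for $\tau\in\mathbf{RTN}_n(\mathcal T_a)$. Hence (4.1) gives $N_t(\psi_aU)\lesssim N_t(U)$, and Theorem 4.2 yields (4.6). ∎

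**Theorem 4.4** (Local efficiency and robustness). *For all $d\ge1$, $p\ge1$, $\varepsilon>0$, $\kappa\ge0$ and $K\in\mathcal T$,*
$$\eta_K^2\lesssim\sum_{K'\cap K\ne\emptyset}\big(|||u-u_h|||_{K'}^2+\mathrm{osc}_{K'}^2\big).$$
*The constant depends only on $d$ and $\vartheta$.*

*Proof.* On $K$, we have
$$\xi_h=\sum_{a\in K}(\varepsilon\psi_a\nabla u_h+\varepsilon^{-1}\sigma_a),\qquad u_h-\phi_h=\sum_{a\in K}(\Pi_p(\psi_au_h)-\phi_a).$$
Therefore $\eta_K^2\lesssim\sum_{a\in K}J_a(\sigma_a,\phi_a)$. Since $\mathcal R(v)=\mathcal B(u-u_h,v)-(f-f_h,v)$, (2.5) gives
$$\|\mathcal R\|_*^2\le2\sum_{K'\in\mathcal T_a}\big(|||u-u_h|||_{K'}^2+\mathrm{osc}_{K'}^2\big)$$
on each patch. Apply Lemma 4.3. ∎

## 5 Necessity of splitting the flux residual

Smears and Vohralík showed that some weight is needed for robustness in $\varepsilon/\kappa$. We now show that a weight acting on the whole flux residual cannot be robust in $p$, even if the flux degree is raised by $o(p)$.

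Let $d\ge2$ and $q\ge p\ge d+1$. Let $\mathcal T$ consist of two regular simplices $K_1,K_2$ of unit edge length with a common face $F$. Call $(\sigma,\phi)$ *equilibrated* if $\sigma\in\mathbf{RTN}_q(\mathcal T)\cap H(\mathrm{div},\Omega)$, $\phi\in\mathbb P_q(\mathcal T)$ and $\nabla\cdot\sigma+\kappa^2\phi=f$. For weights $w_1,w_2>0$ independent of $f$, set
$$E(\sigma,\phi)^2=\sum_{i=1}^2\big(w_i\|\varepsilon\nabla u_h+\varepsilon^{-1}\sigma\|_{K_i}+\|\kappa(u_h-\phi)\|_{K_i}\big)^2 .$$

**Proposition 5.1** (Loss for an unsplit weight). *There is $c=c(d)>0$ with the following property. Let $\delta\le c/q^2$. Suppose that $|||u-u_h|||\le E(\sigma,\phi)$ for all $f\in\mathbb P_p(\mathcal T)$ and all equilibrated $(\sigma,\phi)$. Then there is $f\in\mathbb P_p(\mathcal T)$, with $u\ne u_h$, such that every equilibrated $(\sigma,\phi)$ satisfies*
$$E(\sigma,\phi)\ge c\sqrt{\frac q{q-p+1}}\;|||u-u_h||| .$$

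*Proof.* Let $\psi_1,\dots,\psi_d$ be the hat functions of the vertices of $F$, and let $\beta$ be their product. Let $\psi_0$ be the hat function of the remaining vertex of $K_1$. Given $g\in\mathbb P_{p-d-1}(K_1)$, put $u_h=\psi_0\beta g$ on $K_1$ and $u_h=0$ on $K_2$. Its face residual is $j=\varepsilon^2\beta g/H_F$.

Define $r\in\mathbb P_p(\mathcal T)$ by $r=0$ on $K_2$ and $(r,v)_{K_1}=-(j,v)_F$ for all $v\in\mathbb P_p(K_1)$. By (2.3), $\|r\|\lesssim p\|j\|_F$. For $f=r-\varepsilon^2\Delta u_h+\kappa^2u_h$, we have
$$\mathcal B(u-u_h,v)=(r,v)+(j,v)_F .$$
This vanishes on $V_h$, so $u_h$ is the Galerkin solution. The trace inequality from (2.4) and $\delta p^2\le1$ give
$$|||u-u_h|||\lesssim(\varepsilon\kappa)^{-1/2}\|j\|_F. \tag{5.1}$$

*Step 1: the weights cannot be small.* Take $g=1$ and
$$v=\beta\max\{0,\,1-(1-\psi_1-\dots-\psi_d)/\delta\}.$$
Then $|||v|||\lesssim(\varepsilon\kappa)^{1/2}$, $(j,v)_F\simeq\|j\|_F$ and $|(r,v)|\lesssim p\delta^{1/2}\|j\|_F$. For small $c$, the reverse of (5.1) therefore holds as well.

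Legendre polynomials provide $P\in\mathbb P_{q-d}(0,1)$ with $P(0)=1$ and $\|P\|_{(0,1)}=1/(q-d+1)$. Fix $i\in\{1,2\}$, and let $b$ be the vertex of $K_i$ opposite $F$. Set $\tau=-\varepsilon^2H_F^{-2}(x-b)\beta P(\psi_b)$ on $K_i$, and $\tau=0$ on the other element. Then $\|\tau\|\lesssim\|j\|_F/q$, and (2.3) gives $\|\nabla\cdot\tau\|\lesssim q\|j\|_F$.

The choice $\sigma=\tau-\varepsilon^2\nabla u_h$, $\phi=u_h+\kappa^{-2}(r-\nabla\cdot\tau)$ is equilibrated. The assumed upper bound then gives $1\lesssim w_i/(q\delta^{1/2})+q\delta^{1/2}$. For small $c$, we conclude that $w_i\gtrsim q\delta^{1/2}$.

*Step 2: a residual of high degree.* Since $d\ge2$, we can choose $g$ such that $j\ne0$ and $j\perp\mathbb P_{p-d-2}(F)$. For any equilibrated flux, $\tau=\varepsilon^2\nabla u_h+\sigma$ has normal jump $-j$. By (2.3),
$$\|j\|_F^2=-\big([\![(\tau-\Pi_{p-d-2}\tau)\cdot\nu]\!],j\big)_F\lesssim\sqrt{q(q-p+1)}\,\|\tau\|\,\|j\|_F .$$
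Together with (5.1), this gives
$$E(\sigma,\phi)\gtrsim\frac{\min\{w_1,w_2\}}{\sqrt{\delta\,q(q-p+1)}}\;|||u-u_h|||. \tag{5.2}$$
Step 1 completes the proof. ∎

**Remark 5.2.** The weights in the arXiv version of [16] satisfy $w_i\gtrsim p^2\delta^{1/2}$ when $\delta\le p^{-4}$. By (5.2) with $q=p$, that estimator can exceed the error by a factor $\gtrsim p^{3/2}$.

## Appendix A. Proof of the stability result

All pairs below have degree at most $n$ and satisfy $\mu=0$ on $\partial\omega$. Their element components are extended by zero to $\mathbb R^d$.

### A.1 Smoothing a pair

Let $0<t\le1/n$ and $N=N_t(U)$. Fix $\varrho\in C_c^\infty(B(0,1))$ with integral one, and set $\varrho_t=t^{-d}\varrho(\cdot/t)$ and $V=\varrho_t*v$.

For each face $F\subset\partial\omega$, let $\Theta_F=1-\sum_{b\in F}\psi_b$ on $\overline\omega$, where the sum is over the vertices of $F$. Then
$$\Theta_F|_F=0,\qquad\operatorname{dist}(\cdot,F)\le\Theta_F,\qquad|A\nabla\Theta_F|\le\Theta_F,\qquad|\nabla\Theta_F|\le C_1\lesssim1 .$$
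Fix a smooth function $\varphi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define
$$\chi=\prod_{F\subset\partial\omega}\varphi\big(\Theta_F/(C_1t)\big),\qquad M_tU=\chi V\in H_0^1(\omega).$$
On the support of $\chi$, the distance to $\partial\omega$ is at least $t$. Where this distance exceeds $2C_1t$, we have $\chi=1$. Let $\Sigma$ be the $(2C_1+1)t$-neighbourhood of $\partial\omega$ in $\mathbb R^d$.

**Lemma A.1** (Mollification). *There holds*
$$\|\nabla V\|_{\mathbb R^d}+t^{-1}\|v-V\|_{\mathbb R^d}+t^{-1/2}\|\mu-V\|_\partial+t^{-1}\|V\|_\Sigma\lesssim N .$$

*Proof.* For $\tau\in H^1(\mathbb R^d)^d$, the face terms cancel and $\langle DU,\tau\rangle=-(v,\nabla\cdot\tau)$. Apply (4.2) with $\tau=\nabla(1-t^2\Delta)^{-1}v$. Plancherel's theorem gives
$$\int_{\mathbb R^d}\frac{|\zeta|^2}{1+t^2|\zeta|^2}|\hat v(\zeta)|^2\,d\zeta\lesssim N^2,$$
which bounds the first two terms.

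On an element $K$, set $e=v-V$ and $\tau=(x-x_K)\Pi_ne$. Extend $\tau$ by zero. Then
$$\big(e,(x-x_K)\cdot\nabla v\big)_K=\langle DU,\tau\rangle-\rho_K(z_n,\Pi_ne)_{\partial K}.$$
Here $\Pi_ne=e+(V-\Pi_nV)$, and (2.2) gives $\|V-\Pi_nV\|_{\partial K}^2\lesssim\|e\|_K\|\nabla V\|_K\lesssim tN^2$. Using (2.4) with $b=x_K$ and (4.3), we obtain
$$\|e\|_{\partial K}^2\lesssim tN^2+t^{1/2}N\|e\|_{\partial K}.$$
Since $\mu-V=z_n+e$, the third term is bounded.

Finally, cover $\Sigma$ by boundedly overlapping balls $B$ of radius $\simeq t$, each centred on a face $F\subset\partial\omega$. The set $F\cap B$ has measure $\gtrsim t^{d-1}$, so
$$\|V\|_B^2\lesssim t\|V\|_{F\cap B}^2+t^2\|\nabla V\|_B^2 .$$
Sum over the balls and use $\mu=0$ on $\partial\omega$. ∎

Let $S$ be an element or a face, of codimension $c\in\{0,1\}$. Call a kernel $\Gamma$ on $S\times\mathbb R^d$ *admissible* if:

- $|\Gamma|\lesssim t^{-d}$, and $\Gamma(x,y)=0$ for $|x-y|>t$;
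- $\int\Gamma(x,y)\,dy=0$ whenever $\operatorname{dist}(x,\partial\omega)>2C_1t$.

Write $\Gamma v=\int\Gamma(\cdot,y)v(y)\,dy$. Poincaré's inequality on balls gives
$$|\Gamma v(x)|^2\lesssim t^{-d}\int_{B(x,t)}\big(|v-V|^2+t^2|\nabla V|^2+1_\Sigma|V|^2\big).$$
Integrating over $x\in S$ and using Lemma A.1, we find
$$\|\Gamma v\|_S\lesssim t^{1-c/2}N. \tag{A.1}$$
The kernel $(1-\chi(x))\varrho_t(x-y)$ is admissible, and so are the kernels $t^i\nabla_x^i(\chi(x)\varrho_t(x-y))$ for $i=1,2$. Hence $W=M_tU$ satisfies
$$\|\nabla W\|+t\|\nabla^2W\|+t^{-1}\|v-W\|+t^{-1/2}\|\mu-W\|_\partial\lesssim N. \tag{A.2}$$

### A.2 Smoothing nearly preserves high degrees

**Lemma A.2** (Localization in the degree). *Suppose that $\Pi_kU=0$ for some $k\ge-1$ with $n(n-k)\le8/t$. Let $W=M_tU$. Then, for $0\le l<n$,*
$$\|\Pi_l\nabla W\|+t^{-1/2}\|\Pi_l(\mu-W)\|_\partial\lesssim\frac{N}{t\,n(n-l)}.$$
*In the second term, $\Pi_l$ is the projection on faces.*

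*Proof.* *Step 1: a multiplier.* Let $\lambda_i=i(i+d)$, and let $T$ multiply the components of degree $i$ by $\lambda_n-\lambda_i$. Summation by parts gives
$$TU=\sum_{k<i<n}(2i+d+1)\,\Pi_iU .$$
Since $z_m(\Pi_iU)=z_{\min\{m,i\}}(U)$, we have $N_t(\Pi_iU)\lesssim N+t^{-1/2}\|z_i\|_\partial$ for $k<i<n$. Also $\sum_{k<i<n}(i+1)\lesssim1/t$. The Cauchy–Schwarz inequality therefore gives
$$N_t(TU)\lesssim N/t. \tag{A.3}$$

*Step 2: a commutator.* Let $\Gamma(x,y)=\chi(x)\varrho_t(x-y)$, or, when $S$ is an element, $t$ times a first $x$-derivative of this kernel. Let $\mathcal L$ act as $\mathcal L_K$ on each element. By symmetry of $\mathcal L_K$,
$$\mathcal L_S(\Gamma v)-\Gamma(\mathcal Lv)=\Gamma'v,\qquad\Gamma'=(\mathcal L_{S,x}-\mathcal L_y)\Gamma .$$
We claim that $t\Gamma'$ is admissible.

On $S$, the kernel $\Gamma$ is a bounded linear combination of terms $\tilde\chi(x)\tilde\varrho_t(x-y)$. Here $\tilde\varrho$ is $\varrho$ or one of its first derivatives. The factor $\tilde\chi$ is a smooth function of the variables $\Theta_F/t$, whose partial derivative in a variable vanishes when that variable exceeds $2C_1$. From $|A\nabla\Theta_F|\le\Theta_F$ we get
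$$|A\nabla\tilde\chi|\lesssim1,\qquad|\mathcal L_S\tilde\chi|\lesssim1/t .$$
For $x$ in the support of $\chi$, the ball $B(x,t)$ lies in $\omega$, so $|A(x)-A(y)|\lesssim t$ on this ball. Hence
$$(\mathcal L_{S,x}-\mathcal L_y)\tilde\varrho_t(x-y)=-(A(x)-A(y)):\nabla^2\tilde\varrho_t(x-y)+O(t^{-d-1})=O(t^{-d-1}).$$
The product rule now gives $|\Gamma'|\lesssim t^{-d-1}$. Where $\operatorname{dist}(x,\partial\omega)>2C_1t$, the integral $\int\Gamma\,dy$ is locally constant in $x$. Also $\int_K\mathcal L_y\Gamma\,dy=0$ on each element. Thus $\int\Gamma'\,dy=0$ there, which proves the claim.

The element component of $TU$ is $(\lambda_n-\mathcal L)v$. Consequently, (A.1) yields
$$\|(\lambda_n-\mathcal L_K)\nabla W-\nabla M_t(TU)\|_K\lesssim N/t,\qquad\|(\lambda_n-\mathcal L_F)W-M_t(TU)\|_F\lesssim t^{-1/2}N .$$

*Step 3: conclusion.* On a face, $(\lambda_n-\mathcal L_F)\mu=T\mu+\sum_ii\,\mu^{[i]}$. By (4.4), the last sum has norm $\lesssim n^{1/2}N\le t^{-1/2}N$. Applying (A.2) to $TU$, and using (A.3) and Step 2, we obtain
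$$\|(\lambda_n-\mathcal L_K)\nabla W\|_K+t^{-1/2}\|(\lambda_n-\mathcal L_F)(\mu-W)\|_F\lesssim N/t .$$
Both operators commute with $\Pi_l$. On $\mathbb P_l$, both are bounded below by $\lambda_n-\lambda_l\ge n(n-l)$. ∎

### A.3 Bounds for polynomial residuals

On an element or face $S$, fix a bump function $\beta$ with integral one and compact support in the interior of $S$, obtained by an affine map from a reference simplex. For $0<\theta\le1/2$, define
$$Q_\theta g(x)=\int_S\beta(y)\,g(x+\theta(y-x))\,dy .$$
If $S$ is a point, let $Q_\theta$ be the identity. This averaging, of the type used in [8], maps each $\mathbb P_k(S)$ into itself.

A change of variables shows that the adjoint $Q_\theta^*$ is a mollification at scale $\theta$ composed with a homothety. Thus $Q_\theta^*g$ is smooth and supported at distance $\gtrsim\theta$ from $\partial S$. Moreover,
$$\|\nabla^iQ_\theta^*g\|_S\lesssim\theta^{-i}\|g\|_S\quad(i=0,1,2),$$
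and, for $g\in H_0^1(S)$,
$$\|\nabla Q_\theta^*g\|_S+\theta^{-1}\|g-Q_\theta^*g\|_S\lesssim\|\nabla g\|_S .$$

We use one further result, due to Costabel and McIntosh [8, Sections 3–4] and valid in every dimension. *For each $g\in\mathbb P_n(K)$, there is $\tau\in\mathbf{RTN}_n(K)$ with $\nabla\cdot\tau=g$ and $\|\tau\|_K\lesssim\|g\|_{H^{-1}(K)}$, uniformly in $n$.* Here $H^{-1}(K)$ is the dual of $H_0^1(K)$ with the gradient norm. The field is given by their regularized Poincaré operator on the reference simplex.

**Lemma A.3** (Removal of the element residual). *It suffices to prove Theorem 4.2 when $r=0$.*

*Proof.* On each element, set $\phi=Q_\delta r$ if $\delta\le1/2$, and $\phi=0$ otherwise. In the first case,
$$(\phi,g)_K=R(Q_\delta^*g),\qquad(r-\phi,g)_K=R(g-Q_\delta^*g)\qquad\forall g\in H_0^1(K).$$
In the second case, $\kappa\le2\varepsilon$. In both cases,
$$\|\phi\|_K\lesssim\kappa\|R\|_*,\qquad\|r-\phi\|_{H^{-1}(K)}\lesssim\varepsilon\|R\|_* .$$
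Choose $\tau\in\mathbf{RTN}_n(\mathcal T_a)$ with $\nabla\cdot\tau=r-\phi$ on each element and $\|\tau\|\lesssim\varepsilon\|R\|_*$. Then
$$R'(U)=R(U)-(\phi,v)_\omega+\langle DU,\tau\rangle$$
is a residual of degree $n$ with no element part, and $\|R'\|_*\lesssim\|R\|_*$. By (4.3), $|R(U)-R'(U)|\lesssim\|R\|_*(\kappa\|v\|+\varepsilon N_t(U))$. ∎

**Lemma A.4** (Leading components of the face residual). *Let $r=0$. Let $t_s=2^{-s}t_0$ with $t_0\le\min\{\delta,1/n\}$. For finitely many $s\ge0$, let $-1\le l_s<n$ be integers with $n(n-l_s)\le8/t_s$. Then, for $F\in\mathcal F_a$,*
$$\sum_st_s\|j-\Pi_{l_s}j\|_F^2\lesssim\varepsilon^2\|R\|_*^2 .$$

*Proof.* Equip the quotient $\mathbb P_n(F)/\mathbb P_{l_s}(F)$ with the norm $\|g-\Pi_{l_s}g\|_F$. For $y\in F$, the operator $X_y=(y-x)\cdot\nabla$ acts on this quotient. By (2.3), its norm there is $\lesssim1/t_s$.

We have $g(x+\theta(y-x))=(1-\theta)^{-X_y}g(x)$. Hence, for $\theta_s=c\,t_s$ with $c\simeq1$ small enough, $Q_{\theta_s}$ differs from the identity on the quotient by at most $1/2$. With $g_s=Q_{\theta_s}j$, it follows that
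$$\|j-\Pi_{l_s}j\|_F\le2\|g_s\|_F .$$

Let $\alpha_s=t_s^{1/2}\|g_s\|_F$. Extend $t_sQ_{\theta_s}^*g_s$ constantly in the direction normal to $F$, and multiply it by a smooth cut-off of width $\simeq t_s$ in that direction. If the width is small enough, this gives a smooth function $u_s$ compactly supported in the interior of the union of the two elements sharing $F$. It satisfies
$$R(u_s)=\alpha_s^2,\qquad\|\nabla^iu_s\|\lesssim t_s^{1-i}\alpha_s\quad(i=0,1,2).$$
For $s\ge s'$, we have $|(\nabla u_s,\nabla u_{s'})|\le\|u_s\|\|\Delta u_{s'}\|\lesssim2^{s'-s}\alpha_s\alpha_{s'}$. Since $\kappa t_0\le\varepsilon$, we get $|||\sum_su_s|||^2\lesssim\varepsilon^2\sum_s\alpha_s^2$. Testing $R$ with $\sum_su_s$ gives $\sum_s\alpha_s^2\lesssim\varepsilon^2\|R\|_*^2$. ∎

### A.4 Proof of Theorem 4.2

Assume $r=0$. Let $t=\min\{\delta,1/n\}$ and $N=N_t(U)$.

*Step 1: decomposition into bands.* Set
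$$m_s=2^s\lceil1/(nt)\rceil,\qquad t_s=1/(nm_s),$$
so that $t/2\le t_0\le t$. Let $s_*$ be the largest $s\ge0$ with $m_s\le n/2$, or $s_*=0$ if there is none. Put $k_0=n$ and $k_{s_*+1}=-1$. For $1\le s\le s_*$, let $k_s$ minimize $\|z_l\|_\partial$ over
$$I_s=\{l:\ n-m_s\le l<n-m_{s-1}\}.$$
The sets $I_s$ are disjoint, and $I_s$ contains $m_s/2$ integers, all at least $n/2$. Therefore
$$\sum_{s=0}^{s_*}t_s^{-1}\|z_{k_s}\|_\partial^2\lesssim N^2 .$$
We also have
$$n(n-k_{s+1})\le8/t_s\quad(0\le s\le s_*),\qquad n(n-k_s)\ge1/(2t_s)\quad(1\le s\le s_*). \tag{A.4}$$

Write $U=\sum_sU_s$ with $U_s=(v_s,\mu_s)=\Pi_{k_s}U-\Pi_{k_{s+1}}U$, and let $N_s=N_{t_s}(U_s)$. Since $z_l(U_s)=z_{\min\{l,k_s\}}-z_{\min\{l,k_{s+1}\}}$, with $z_{-1}=0$, (A.4) gives
$$N_s^2\lesssim\sum_{k_{s+1}<l<k_s}(l+1)\|z_l\|_\partial^2+t_s^{-1}\big(\|z_{k_s}\|_\partial^2+\|z_{k_{s+1}}\|_\partial^2\big).$$
Hence $\sum_sN_s^2\lesssim N^2$.

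Define $W_s=M_{t_s}U_s$ and $W=\sum_sW_s\in H_0^1(\omega)$. By (A.4), Lemma A.2 applies to each $U_s$.

*Step 2: the energy of $W$.* Let $s>i$ and $\tau=\nabla W_i$. By (A.2), the trace inequality, Lemma A.2 and (A.4),
$$\|\tau\|+t_i\|\nabla\tau\|+t_i^{1/2}\|\tau\|_\partial\lesssim N_i,\qquad\|\Pi_{k_s}\tau\|\lesssim(t_s/t_i)N_i .$$
Elementwise integration by parts gives
$$(\nabla W_s,\tau)_\omega=\langle DU_s,\tau\rangle+\sum_K\big[(v_s-W_s,\nabla\cdot\tau)_K-(\mu_s-W_s,\tau\cdot\nu)_{\partial K}\big].$$
Apply (4.2) to the pair $U_s$, which has degree $k_s$, and apply (A.2) to the other terms. This gives
$$|(\nabla W_s,\nabla W_i)_\omega|\lesssim2^{-(s-i)/2}N_sN_i .$$
Together with $\|\nabla W_s\|\lesssim N_s$, this implies $\|\nabla W\|\lesssim N$. Also $\|W-v\|\lesssim\sum_st_sN_s\lesssim tN$, and $\kappa t\le\varepsilon$. Therefore
$$|R(W)|\lesssim\|R\|_*(\kappa\|v\|+\varepsilon N). \tag{A.5}$$

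*Step 3: the remainder.* We have
$$R(U)-R(W)=\sum_{F\in\mathcal F_a}\sum_s(j,\mu_s-W_s)_F .$$
On each face, write $j=\sum_{i=0}^{s_*}j_i$ with $j_i=(\Pi_{k_i}-\Pi_{k_{i+1}})j$. Use (A.2) when $i\le s$, and Lemma A.2 with $l=k_i$ when $i>s$. In both cases,
$$|(j_i,\mu_s-W_s)_F|\lesssim2^{-|s-i|/2}\,t_i^{1/2}\|j_i\|_F\,N_s .$$
Lemma A.4 with $l_i=k_{i+1}$ gives $\sum_it_i\|j_i\|_F^2\lesssim\varepsilon^2\|R\|_*^2$. Summing over $i$, $s$ and $F$, we obtain
$$|R(U)-R(W)|\lesssim\varepsilon\|R\|_*N .$$
Together with (A.5), this proves the theorem. ∎
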